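\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Non-Backtracking Alon-Boppana Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be the non-backtracking matrix of an $N$-vertex graph in a family whose local limit is a unimodular Galton-Watson tree with mean offspring $\kappa>1$. McKenzie proved, under an exponential moment bound on the degrees, that $|\lambda_k(B)|\ge\sqrt\kappa-o(1)$ for each fixed $k$. We give a short proof that involves only finite matrices. It needs only polynomial moments, and it shows that for each $R<\sqrt\kappa$ a positive proportion of the eigenvalues have modulus greater than $R$.

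The proof differentiates a regularized version of $\log|\det(I-uB)|$ in $u$. The derivative is a sum over edges. On a finite tree each edge contributes an explicit nonpositive term, and a second moment estimate keeps its mean away from zero once $\kappa u^2>1$.
\end{abstract}

\section{Introduction}

Non-backtracking walks underlie spectral algorithms for sparse networks \cite{krzakala,saade,blm} and sharp estimates of mixing times \cite{lp}. For a finite simple graph $G=(V,E)$ on $N$ vertices, they are counted by the powers of the matrix $B_G$ on oriented edges given by
\[
 (B_G)_{(v,w),(x,y)}=\one_{\{w=x,\ y\ne v\}}.
\]
Let $A_G$ and $D_G$ be the adjacency and degree matrices. For every such graph and $0\le u<1$, the Ihara-Bass identity \cite{hashimoto,bass} can be written as
\begin{equation}\label{eq:ihara}
 \det(I-uB_G)=(1-u^2)^{|E|}\det M(u),
 \qquad
 M(u):=I+\frac{u^2D_G-uA_G}{1-u^2}.
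\end{equation}
The symmetric matrix $M(u)$ is a rescaling of the \emph{Bethe-Hessian}.

If $G$ is $d$-regular, \eqref{eq:ihara} produces $N$ pairs of eigenvalues of $B_G$ with product $d-1$, so at least $N$ eigenvalues have modulus $\sqrt{d-1}$ or more. This is the non-backtracking counterpart of the \emph{Alon-Boppana bound} \cite{nilli}. The pairing is lost when the degrees vary, and test vectors give no direct lower bound on the eigenvalues of a non-normal matrix.

Bordenave, Lelarge, and Massouli\'e \cite{blm} showed that $|\lambda_2(B_G)|\le\sqrt\alpha+o(1)$ with high probability for the Erd\H{o}s-R\'enyi graph of mean degree $\alpha>1$, and conjectured that this is sharp. McKenzie \cite{mckenzie} proved the conjecture and extended it to graph families with a Galton-Watson local limit. He passes to the spectral measure of the Bethe-Hessian on the infinite tree, expresses its logarithmic moment through a solution of the cavity equation, shows that this solution is nonzero by building an electrical flow from a martingale limit, and then interpolates between it and the zero solution. Coste and Zhu \cite{cz} found a positive proportion of eigenvalues near the spectral edge of a directed Erd\H{o}s-R\'enyi graph. They treat their own cavity variable by elementary bounds, and suggest that the flow construction in \cite{mckenzie} could be replaced in the same way. Lower bounds for two related transition matrices appear in \cite{bz,amt}.

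In this work, we prove McKenzie's theorem in a stronger form (Theorem~\ref{thm:main}) without any of the four steps just listed. We keep his starting point: if almost all eigenvalues have modulus at most $R$, then $\det(I-uB_G)$ is not exponentially small at typical real $u<1/R$. The task is therefore to show that it \emph{is} exponentially small for $\kappa^{-1/2}<u<1$, where $\kappa$ is the mean offspring number of the limit.

For this we do not need the value of the limiting log-determinant. It starts from zero at $u=0$, so it suffices to bound its derivative. We replace the logarithm by a polynomial lying above it, which turns the derivative into a sum of local edge terms. Each term can then be evaluated on a finite tree, where $M(u)^{-1}$ is the explicit matrix $(u^{\operatorname{dist}(v,w)})$. Up to a small error, the term is at most $-2u\xi_1\xi_2$, where $\xi_1,\xi_2\ge0$ depend on the two sides of the edge. One test vector bounds $\bE\xi_i$ from below when $\kappa u^2>1$.

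\paragraph{Acknowledgement of earlier ideas}
The use of the Bethe-Hessian log-determinant at real points, its comparison with the power series in the traces of $B_G$, and the sum of squares \eqref{eq:squares} come from \cite{mckenzie}. Differentiating a free energy in the coupling to obtain a local edge average is the method of Dembo and Montanari \cite{dm} for the Ising model, and a regularized log-determinant is differentiated on the directed tree in \cite{cz}. The inverse and determinant of $(u^{\operatorname{dist}(v,w)})$ on a tree are in Bapat, Lal, and Pati \cite{blp}. Lemma~\ref{lem:ks} is the Kesten-Stigum second moment calculation \cite{ks}, as used for reconstruction on trees \cite{ekps,jm}. Apart from \eqref{eq:ihara} and textbook facts, everything needed for Theorem~\ref{thm:main} is proved below.

\section{Statement of the result}

Fix a random variable $D$ with values in $\{0,1,2,\ldots\}$ and mean $m\in(0,\infty)$. Define $K$ and $\kappa$ by
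\begin{equation}\label{eq:K}
 \PP(K=j)=\frac{(j+1)\PP(D=j+1)}{m},
 \qquad
 \kappa:=\bE K=\frac{\bE[D(D-1)]}{m}.
\end{equation}
In the unimodular Galton-Watson tree $(T,o)$, the offspring numbers are independent, with the law of $D$ at the root and the law of $K$ elsewhere. We call a Galton-Watson tree with offspring law $K$ at every vertex a \emph{forward tree}.

We use the notion of convergence from \cite{mckenzie}.

\begin{dfn}[Local convergence]
A real function $f(G,v)$ is \emph{local} if it is determined by the rooted ball of some fixed radius around $v$. Random graphs $G_N$ on $N$ vertices \emph{converge locally} to $(T,o)$ if
\begin{equation}\label{eq:local}
 \frac1N\sum_{v}f(G_N,v)\xrightarrow{\PP}\bE f(T,o)
\end{equation}
for every local $f$ with $\frac1N\sum_v f(G_N,v)^2=O_\PP(1)$.
\end{dfn}

Write $B_N=B_{G_N}$, and let $E_N$ be the edge set of $G_N$. Eigenvalues are counted with algebraic multiplicity and listed as $|\lambda_1|\ge|\lambda_2|\ge\cdots$, with $\lambda_k=0$ for $k>2|E_N|$. Let $n_R(B_N)$ be the number of eigenvalues of modulus greater than $R$.

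\begin{thm}\label{thm:main}
Let $G_N$ converge locally to $(T,o)$, with $\kappa>1$, and suppose that
\begin{equation}\label{eq:moments}
 \frac1N\sum_v\deg(v)^n=O_\PP(1)\qquad\text{for every }n\ge1.
\end{equation}
For each $1<R<\sqrt\kappa$ there is $\delta>0$, depending only on $R$ and the law of $D$, such that
\begin{equation}\label{eq:main}
 \PP\bigl(n_R(B_N)\ge\delta N\bigr)\longrightarrow1.
\end{equation}
Consequently $\PP(|\lambda_k(B_N)|\le\sqrt\kappa-\varepsilon)\to0$ for all fixed $k\ge1$ and $\varepsilon>0$. If the graphs are deterministic, then $\liminf_N|\lambda_k(B_N)|\ge\sqrt\kappa$.
\end{thm}

A bound $\frac1N\sum_ve^{a\deg(v)}=O_\PP(1)$ with $a>0$ implies \eqref{eq:moments}. Thus Theorem~\ref{thm:main} contains \cite[Theorem~2.2]{mckenzie}, and with it the application to stochastic block models given there. For Erd\H{o}s-R\'enyi graphs it says more.

\begin{cor}
Let $G_N\sim G(N,\alpha/N)$ with $\alpha>1$. For every $\varepsilon>0$ there is $\delta>0$ such that, with high probability, at least $\delta N$ eigenvalues of $B_N$ satisfy $\bigl||\lambda|-\sqrt\alpha\bigr|<\varepsilon$.
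\end{cor}

\begin{proof}
The hypotheses of Theorem~\ref{thm:main} hold with $D$ Poisson of mean $\alpha$, so $\kappa=\alpha$; see \cite[proof of Corollary~2.3]{mckenzie}. Combine \eqref{eq:main} with the bound $|\lambda_2(B_N)|\le\sqrt\alpha+o_\PP(1)$ of \cite{blm}.
\end{proof}

The hypotheses of Theorem~\ref{thm:main} are in force from now on. By \eqref{eq:local} and \eqref{eq:moments}, $\frac1N\sum_v\deg(v)^n\to\bE D^n$ in probability, and the limit is finite because the sequence is tight. In particular, $2|E_N|/N\to m$ in probability and $\bE K^2<\infty$.

\section{Consequences of a small determinant}

\subsection{Closed walks and degree moments}

We first record two routine estimates on the powers of $B_N$. Here $\|\cdot\|_\HS$ is the Hilbert-Schmidt norm.

\begin{lemma}\label{lem:traces}
For every fixed $j\ge1$,
\[
 \frac1N\Tr B_N^j\xrightarrow{\PP}0,
 \qquad
 \frac1N\|B_N^j\|_\HS^2\le\bE D^{2j+2}+o_\PP(1).
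\]
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of $G_N$, and set $\Pi_{vw}=1/\deg(v)$ on oriented edges and $\Pi_{vw}=0$ otherwise. For a closed walk $v_1,\ldots,v_n,v_{n+1}=v_1$, the AM-GM inequality gives $1\le\frac1n\sum_i\deg(v_i)^n\cdot\prod_i\Pi_{v_iv_{i+1}}$. Summing over closed walks yields the classical bound
\begin{equation}\label{eq:walks}
 \Tr A^n\le\sum_v\deg(v)^n(\Pi^n)_{vv}\le\sum_v\deg(v)^n.
\end{equation}

The function $f(v)=\sum_{w\sim v}(B_N^j)_{(v,w),(v,w)}$ is local, vanishes on trees, and sums to $\Tr B_N^j$. Also $f(v)^2\le((A^j)_{vv})^2\le(A^{2j})_{vv}$. By \eqref{eq:walks} we may apply \eqref{eq:local} to $f$, which proves the first claim.

Next, $\|B_N^j\|_\HS^2$ counts ordered pairs of non-backtracking walks with $j+1$ edges that have the same first and the same last oriented edge. Following one walk and returning along the other maps these pairs injectively to closed walks of length $2j+2$. Now use \eqref{eq:walks} again.
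\end{proof}

\subsection{An averaged logarithm}

The main estimate is the following upper bound.

\begin{prop}\label{prop:small}
Let $\kappa^{-1/2}<u_1<u_2<1$. There is $c>0$, depending only on $u_1,u_2$ and the law of $D$, such that with high probability
\[
 |\det(I-uB_N)|\le e^{-cN}\qquad\text{for all }u\in[u_1,u_2].
\]
\end{prop}

We deduce the theorem from it now. Integrating over $u$ prevents any single eigenvalue from making a large negative contribution to the log-determinant.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\kappa^{-1/2}<u_1<u_2<1/R$, take $c$ from Proposition~\ref{prop:small}, and put $c_1=c(u_2-u_1)$. Choose $L\ge1$ with $\sum_{j>L}(u_2R)^j\le c_1/(2m)$, and define the polynomial
\[
 q(z)=-\int_{u_1}^{u_2}\sum_{j=1}^L\frac{(uz)^j}{j}\,du.
\]
We claim that for every $z\in\mathbb C$,
\begin{equation}\label{eq:scalar}
 \int_{u_1}^{u_2}\log|1-uz|\,du
 \ge\operatorname{Re}q(z)-\frac{c_1}{2m}-(L+2)|z|^L\one_{\{|z|>R\}}.
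\end{equation}
For $|z|\le R$, this follows from the power series of the logarithm. For $|z|>R>1$, we have $|q(z)|\le L|z|^L$ and $|1-uz|\ge|u-\operatorname{Re}z^{-1}|$. The latter makes the integral at least $\int_{-1}^1\log|s|\,ds=-2$, which proves the claim.

Sum \eqref{eq:scalar} over the $2|E_N|$ eigenvalues of $B_N$. By Cauchy-Schwarz and Schur's inequality $\sum_i|\lambda_i|^{2L}\le\|B_N^L\|_\HS^2$, we get with high probability
\[
 -c_1N\ge\int_{u_1}^{u_2}\log|\det(I-uB_N)|\,du
 \ge\Tr q(B_N)-\frac{c_1|E_N|}{m}-(L+2)\sqrt{n_R(B_N)}\,\|B_N^L\|_\HS.
\]
Since $q(0)=0$, Lemma~\ref{lem:traces} gives $\Tr q(B_N)=o_\PP(N)$. Dividing by $N$ and using the second part of that lemma,
\[
 (L+2)\sqrt{\frac{n_R(B_N)}N\,\bE D^{2L+2}}\ge\frac{c_1}2-o_\PP(1).
\]
This proves \eqref{eq:main}. The remaining assertions follow by taking $R>\sqrt\kappa-\varepsilon$, because $\delta N\ge k$ for large $N$.
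\end{proof}

It remains to prove Proposition~\ref{prop:small}.

\section{The determinant bound}

For an edge $e$ and $|t|<1$, let $J_e(t)$ be the $V\times V$ matrix whose block on the two endpoints of $e$ is
\[
 \frac1{1-t^2}\begin{pmatrix}t^2&-t\\-t&t^2\end{pmatrix},
\]
and whose other entries vanish. Then $M(u)=I+\sum_{e\in E}J_e(u)$. The block has eigenvalues $-t/(1+t)$ and $t/(1-t)$, with eigenvectors that do not depend on $t$.

\subsection{One edge of a finite tree}

Fix $\eta>0$. For a finite tree $S$ with root $o$ and for $0\le u<1$, define
\begin{equation}\label{eq:xi}
 \Gamma=\bigl(u^{\operatorname{dist}(v,w)}\bigr)_{v,w\in S},
 \qquad
 \gamma=\bigl(u^{\operatorname{dist}(o,v)}\bigr)_{v\in S},
 \qquad
 \xi_u(S)=\bigl\langle\gamma,(\Gamma+\eta^{-1}I)^{-1}\gamma\bigr\rangle.
\end{equation}
As the next proof shows, $\Gamma$ is the covariance matrix of a Gaussian Markov chain on $S$. So $\xi_u(S)\ge0$; it is the part of the variance at the root that is explained by observing every vertex with independent Gaussian noise of variance $\eta^{-1}$.

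\begin{lemma}\label{lem:edge}
Let $e$ be an edge of a finite tree $S$, and let $S_1,S_2$ be the components of $S-e$, rooted at the endpoints of $e$. For $0\le u<1$, the matrix $M(u)$ of $S$ is positive definite, and for every diagonal matrix $Y\succeq\eta I$,
\begin{equation}\label{eq:edge}
 \Tr\bigl[(M(u)+Y)^{-1}J_e'(u)\bigr]-\frac{2u}{1-u^2}
 \le-2u\,\xi_u(S_1)\,\xi_u(S_2).
\end{equation}
\end{lemma}

\begin{proof}
Give $e$ the weight $t_e=t\in(-1,1)$ and every other edge $g$ the weight $t_g=u$. Set $M_t=I+\sum_gJ_g(t_g)$, so that $M_t=M(u)$ at $t=u$. Root $S$ at any vertex $o$. Write $v^-$ for the parent of $v$, and $t_v$ for the weight of the edge between them. Expanding the squares shows that
\begin{equation}\label{eq:squares}
 \langle x,M_tx\rangle=x_o^2+\sum_{v\ne o}\frac{(x_v-t_vx_{v^-})^2}{1-t_v^2}.
\end{equation}
Hence $M_t\succ0$, and $\Sigma_t:=M_t^{-1}$ is the covariance matrix of the vector $X$ defined by $X_o=Z_o$ and $X_v=t_vX_{v^-}+\sqrt{1-t_v^2}\,Z_v$, where the $Z_v$ are independent standard Gaussians. It follows that $(\Sigma_t)_{vw}$ is the product of the weights on the path from $v$ to $w$, and that $\det\Sigma_t=\prod_g(1-t_g^2)$.

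Let $\Gamma_i,\gamma_i$ be given by \eqref{eq:xi} for $S_i$, and let $Y_i$ be the restriction of $Y$ to $S_i$. Then
\[
 M_t+Y=M_t(\Sigma_t+Y^{-1})Y,
 \qquad
 \Sigma_t+Y^{-1}=
 \begin{pmatrix}
 \Gamma_1+Y_1^{-1}&t\gamma_1\gamma_2^{\top}\\
 t\gamma_2\gamma_1^{\top}&\Gamma_2+Y_2^{-1}
 \end{pmatrix}.
\]
The off-diagonal blocks have rank at most one, so the Schur complement formula gives
\begin{equation}\label{eq:factor}
 (1-t^2)\det(M_t+Y)=C\,(1-t^2\zeta_1\zeta_2),
 \qquad
 \zeta_i:=\bigl\langle\gamma_i,(\Gamma_i+Y_i^{-1})^{-1}\gamma_i\bigr\rangle,
\end{equation}
where $C>0$ does not depend on $t$. Take the logarithmic derivative of \eqref{eq:factor} at $t=u$. This shows that the left side of \eqref{eq:edge} equals
\[
 -\frac{2u\zeta_1\zeta_2}{1-u^2\zeta_1\zeta_2}.
\]
The denominator lies in $(0,1]$ by \eqref{eq:factor}, and $\zeta_i\ge\xi_u(S_i)\ge0$ because $Y_i^{-1}\preceq\eta^{-1}I$.
\end{proof}

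\subsection{A second moment on the forward tree}

The threshold $\kappa^{-1/2}$ enters through the next lemma. What matters is that the effect of $\eta$ disappears as the depth grows.

\begin{lemma}\label{lem:ks}
Let $S$ be a forward tree cut off at depth $\ell$. If $\beta:=\kappa u^2>1$ and $0<u<1$, then
\[
 \bE\,\xi_u(S)\ge\left(\frac{1+\eta^{-1}}{\beta^{\ell}}+\frac{\bE K^2}{1-\beta^{-1}}\right)^{-1}.
\]
\end{lemma}

\begin{proof}
Let $f$ be the indicator vector of generation $\ell$. This generation has expected size $\kappa^\ell$, so $\bE\langle f,\gamma\rangle=(\kappa u)^\ell$. For $1\le j\le\ell$, the expected number of ordered pairs of its vertices at distance $2j$ is
\[
 \kappa^{\ell-j}\,\bE[K(K-1)]\,\kappa^{2j-2}\le\kappa^{\ell+j}\,\bE K^2,
\]
as one sees by choosing their last common ancestor and two of its children. Therefore
\[
 Q:=\bE\bigl\langle f,(\Gamma+\eta^{-1}I)f\bigr\rangle
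 \le\kappa^\ell\Bigl(1+\eta^{-1}+\bE K^2\sum_{j=1}^\ell\beta^j\Bigr).
\]
Since $\Gamma+\eta^{-1}I\succ0$, completing the square gives $\xi_u(S)\ge2\theta\langle f,\gamma\rangle-\theta^2\langle f,(\Gamma+\eta^{-1}I)f\rangle$ for all real $\theta$. Take expectations with $\theta=(\kappa u)^\ell/Q$ to get $\bE\xi_u(S)\ge(\kappa u)^{2\ell}/Q=\kappa^\ell\beta^\ell/Q$, and sum the geometric series.
\end{proof}

\subsection{Integration along the real axis}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Fix $u_0\in(\kappa^{-1/2},u_1)$, and set
\[
 \Lambda=\frac1{1-u_2},
 \qquad
 c_0=\left(1+\frac{\bE K^2}{1-(\kappa u_0^2)^{-1}}\right)^{-1}.
\]
Let $\eta>0$; it will be chosen at the end in terms of these constants.

\medskip\noindent\emph{A polynomial majorant.}
The function $\phi(x)=\log\bigl(\eta+x+\eta^{-1}\min\{x,0\}^2\bigr)$ is $C^1$ on $\mathbb R$ and equals $\log(x+\eta)$ for $x\ge0$. It satisfies $\phi(x)\ge\log|x|$ everywhere, because $\eta+x^2/\eta\ge2|x|$. By the Weierstrass theorem applied to $\phi'$, there is a polynomial $p$ with
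\begin{equation}\label{eq:p}
 \phi\le p\le\phi+\eta
 \quad\text{and}\quad
 |p'-\phi'|\le\eta
 \qquad\text{on }[-\Lambda,\Lambda].
\end{equation}

For any finite graph $G$ and $0\le u\le u_2$, put $W=I+D_G$ and $P(u)=W^{-1/2}M(u)W^{-1/2}$. Since $\|J_e(u)\|=u/(1-u)$,
\[
 |\langle x,M(u)x\rangle|\le\|x\|^2+\frac u{1-u}\sum_v\deg(v)x_v^2\le\Lambda\langle x,Wx\rangle.
\]
Thus $\|P(u)\|\le\Lambda$, however large the degrees are. By \eqref{eq:ihara} and \eqref{eq:p},
\begin{equation}\label{eq:F}
 \log|\det(I-uB_G)|\le F(u):=|E|\log(1-u^2)+\log\det W+\Tr p(P(u)).
\end{equation}
At $u=0$ we have $P(0)=W^{-1}$, so
\begin{equation}\label{eq:F0}
 F(0)\le\sum_v\bigl(\log(1+\eta W_{vv})+\eta\bigr)\le2\eta\,(|V|+|E|).
\end{equation}

\medskip\noindent\emph{The derivative.}
By cyclicity of the trace, $F'(u)=\sum_{e\in E}h_e(u)$, where
\[
 h_e(u):=\Tr\bigl[W^{-1/2}p'(P(u))W^{-1/2}J_e'(u)\bigr]-\frac{2u}{1-u^2}.
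\]
The matrix $J_e'(u)$ has trace norm at most $2\Lambda^2$, so $|h_e(u)|$ is bounded by a constant depending only on $p$ and $u_2$.

Choose $\ell\ge\max\{1,\deg p\}$ with $(\kappa u_0^2)^\ell\ge1+\eta^{-1}$. The \emph{ball of $e$} is the subgraph induced by the vertices within distance $\ell$ of an endpoint of $e$. The term $h_e(u)$ involves only the entries of $p'(P(u))$ indexed by the endpoints of $e$. These are sums over walks that stay within distance $\ell-1$ of $e$, with weights determined by $u$ and the degrees along the walk. Hence $h_e(u)$ does not change when $G$ is replaced by the ball of $e$.

Suppose that this ball is a tree, with sides $S_1,S_2$, and compute all matrices in that tree. Then $P(u)\succ0$ by Lemma~\ref{lem:edge}, so \eqref{eq:p} gives $\|p'(P(u))-(P(u)+\eta I)^{-1}\|\le\eta$. Moreover, $\|W^{-1/2}\|\le1$ and
\[
 W^{-1/2}(P(u)+\eta I)^{-1}W^{-1/2}=(M(u)+\eta W)^{-1}.
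\]
Lemma~\ref{lem:edge} with $Y=\eta W$ therefore yields
\begin{equation}\label{eq:h}
 h_e(u)\le2\Lambda^2\eta-2u\,\xi_u(S_1)\,\xi_u(S_2),
 \qquad 0\le u\le u_2.
\end{equation}

\medskip\noindent\emph{Averaging over edges.}
Let $H_e=\max_{u\in[u_1,u_2]}\int_0^uh_e(s)\,ds$, a bounded function of the ball of $e$. Apply \eqref{eq:local} to $f(G,v)=\frac12\sum_{e\ni v}H_e$, which is local and is bounded by a constant times $\deg(v)$. Summing over the edges at the root of $T$ size-biases its degree, so the number of its other children acquires the law \eqref{eq:K}. Hence
\[
 \frac1N\sum_{e\in E_N}H_e\xrightarrow{\PP}\frac m2\,\bE H_{e_*},
\]
where $e_*$ is an edge joining the roots of two independent forward trees $S_1,S_2$ cut off at depth $\ell$. By Lemma~\ref{lem:ks} and the choice of $\ell$, we have $\bE\xi_s(S_i)\ge c_0$ for $u_0\le s\le u_1$. For all other $s$ we use only $\xi_s\ge0$. Then \eqref{eq:h} and independence give
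\[
 \bE H_{e_*}\le2\Lambda^2\eta-\int_{u_0}^{u_1}2s\,\bE\xi_s(S_1)\,\bE\xi_s(S_2)\,ds
 \le2\Lambda^2\eta-c_0^2(u_1^2-u_0^2).
\]
Finally, $F(u)\le F(0)+\sum_eH_e$ on $[u_1,u_2]$. Together with \eqref{eq:F} and \eqref{eq:F0}, this shows that
\[
 \max_{u\in[u_1,u_2]}\frac1N\log|\det(I-uB_N)|
 \le\eta\,(2+m+m\Lambda^2)-\frac m2\,c_0^2(u_1^2-u_0^2)+o_\PP(1).
\]
Neither $\Lambda$ nor $c_0$ depends on $\eta$. Choosing $\eta$ small enough proves the proposition with $c=\frac m4c_0^2(u_1^2-u_0^2)$.
\end{proof}

\end{document}
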